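\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sat}{\operatorname{sat}}

\title{Global stabilization of linear and cubic wave equations\\
by saturating or nonmonotone distributed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article studies wave equations with a localized, possibly saturated,
feedback when the closed loop is not a contraction. The feedback has to lie
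between two multiples of a nondecreasing function of the velocity, but it need
not be monotone. Two stability results are proven, both for all initial data of
finite energy: i) the linear wave equation is globally asymptotically stable in
every dimension, with any control region of positive measure; for this class of
feedbacks, the weak decay obtained by Slemrod in 1989 is thus strong; ii) the
defocusing cubic equation on a closed three-dimensional manifold is globally
asymptotically stabilized by a pointwise saturated control, under the geometric
control condition. The first proof applies a sector condition at two different
times. The second combines the sector condition with Strichartz estimates and a
contradiction argument to show that the cubic term is integrable in time.
\end{abstract}

\section{Introduction}

An actuator delivers a force of limited amplitude, so a stabilizing feedback is
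useful only if it still works once it is saturated. In finite dimension, the
usual way to check this is to enclose the graph of the actuator in a sector and
to forget its exact shape (see \cite{TGGQ}).

In infinite dimension, most of the theory uses a stronger property, namely that
the saturation is monotone, and it assumes that the plant is linear (see
\cite{Sl-bounded,LS,PTG} and, recently, \cite{Marx26}). The present article
removes these two restrictions for the controlled wave equation
\begin{equation}\label{open-loop}
u_{tt}-\Delta u+f(u)+F=0,
\end{equation}
where $u$ is the state and $F$ is the control. If $f=0$ and $F=a(x)g(u_t)$, with
$a\geq0$ and $g$ nondecreasing, then the distance between two solutions is
nonincreasing. This makes the trajectories precompact, and the invariance
principle gives the decay of the energy \cite{Daf,Har85}. There are two natural
situations in which this argument is not available.

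The first one is that of a \emph{nonmonotone feedback}, for example a friction
which weakens when sliding starts, or a saturation with an uncertain gain.
Slemrod \cite{Sl-weak} proved that, for Lipschitz dissipative laws
$F=a(x)\beta(u_t,\nabla u)$, the solutions tend to zero \emph{weakly} in the
energy space. This was extended in \cite{Van,Har01}, and it raises the question
of whether the energy itself tends to zero. Positive answers in one space
dimension are given in \cite{Fei,PV,CMP}. In dimension two, \cite{MV} treats
strong solutions, for a particular class of laws acting on the whole domain.
Monotonicity can also be avoided when the damping grows at least linearly at
infinity, by multiplier methods \cite{HZ} or, for linear sectors, by
input--output methods (see e.g.\ \cite{CO}). This excludes saturations. For a
bounded nonmonotone feedback in dimension at least two, we know of no result on
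the decay of the energy of all finite-energy solutions.

The second situation is that of a \emph{nonlinear plant}. With a linear localized
feedback, the defocusing equation \eqref{open-loop} is stabilized in
\cite{Zua,DLZ}, and in \cite{JL} under the geometric control condition alone.
Nonlinear dampings that are linear at infinity are considered in \cite{CCGO}.
Sublinear ones are studied in \cite{LT06,LT07}, for solutions which are more
regular than the energy requires. As far as we know, it was open whether a
pointwise saturation stabilizes all finite-energy solutions of the cubic equation
in dimension three, even when it acts everywhere. The obstacle is that a bounded
force has almost no effect on a concentrated wave. The nonlinearity might
therefore concentrate the energy faster than the control removes it.

Our starting point is the work of Marx, Cerpa, Prieur and Andrieu \cite{MCPA} on
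the Korteweg--de Vries equation, whose closed loop is not a contraction either.
Their idea is to give up nonlinear semigroup theory. The control is treated as a
source term and estimated through a sector condition. A hidden regularity of the
equation takes care of the set where the state is large, and a contradiction
argument reduces the problem to unique continuation for the undamped equation.
We follow this plan, with two changes, both due to the lack of smoothing for
waves. Compactness is now extracted from the sector condition itself, by
comparing the solution with its time translates. The set where the control
saturates cannot be discarded; we observe the velocity there in $L^1$, and
Strichartz estimates play the role of the hidden regularity.

Our first stability result (Theorem \ref{th-linear}) answers the question raised
by \cite{Sl-weak}, in every dimension, for all the feedbacks which lie in a
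sector bounded by two multiples of a nondecreasing function. This is not the
whole class of \cite{Sl-weak}: we claim nothing for laws which vanish at
infinity, such as $g(s)=s/(1+s^2)$. Our second stability result (Theorem
\ref{th-cubic}) settles the second question for the cubic equation on closed
three-dimensional manifolds, under the same geometric condition as for a linear
feedback. It also covers all powers $p\geq3$ in planar domains controlled near
the boundary.

Three further ideas have antecedents. Deducing compactness from uniform
continuity in time is a device of Haraux for monotone dampings (see
\cite{Har85,ABH}). Two-time inequalities for nonlinearities with monotone bounds
appear in the theory of Zames--Falb multipliers \cite{HCA}. Bounding an $L^1$
norm from below by interpolation with a sharp $L^q$ estimate is done for
eigenfunctions in \cite{SZ}.

Section \ref{sec-main} contains the statements. Well-posedness, which is
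routine, is checked in Section \ref{sec-wp}, and the stability results are proven
in Section \ref{sec-stab}. Section \ref{sec-ex} gives examples, one of which
shows that the convergence cannot be uniform on bounded sets. Section
\ref{sec-conc} lists some further questions.

\medskip
\textbf{Notation:} We set $\sat(s)=\max\{-1,\min\{s,1\}\}$. The space
$L^q(\Omega)$ is written $L^q$, and $\mathbf 1_\omega$ is the indicator function
of $\omega$. The value of the constant $C$ may change from line to line.

\section{Main results}\label{sec-main}

We work in one of the following two settings.
\begin{itemize}
\item[(D)] $\Omega$ is a bounded connected open subset of $\R^N$, $N\geq1$, and
$A=-\Delta$ with Dirichlet boundary conditions. We set $V=H^1_0(\Omega)$.
\item[(M)] $\Omega$ is a smooth compact connected Riemannian manifold without
boundary, and $A=-\Delta+1$. We set $V=H^1(\Omega)$.
\end{itemize}
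In both settings, $A$ is self-adjoint and positive on $L^2$, with compact
inverse. We write $\Lambda=A^{1/2}$ and endow $\cH=V\times L^2$ with the norm
$\|(u,v)\|_\cH^2=\|\Lambda u\|_{L^2}^2+\|v\|_{L^2}^2$. The control region is a
subset $\omega$ of $\Omega$. The nonlinearity is either $f=0$, or
$f(s)=|s|^{p-1}s$ in one of the following two cases.
\begin{itemize}
\item[(N1)] $\Omega$ is as in (M) and has dimension three, and $p=3$. The set
$\omega$ is open and satisfies the geometric control condition: there is
$\ell>0$ such that every geodesic of length $\ell$ meets $\omega$.
\item[(N2)] $\Omega$ is as in (D), with $N=2$ and a smooth boundary, and
$p\geq3$. The set $\omega$ is the intersection of $\Omega$ with an open
neighborhood of $\partial\Omega$.
\end{itemize}
The energy of $U=(u,u_t)$ is
\[
E(t)=\frac12\|U(t)\|_\cH^2+\int_\Omega\int_0^{u(t,x)}f(s)\,ds\,dx .
\]

If the control is not constrained, one can take $F=\mathbf 1_\omega u_t$. Then
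$E'=-\int_\omega u_t^2\,dx$ and, in cases (N1) and (N2), the energy tends to zero
(see Theorem \ref{th-known} below). We consider instead the closed loop
\begin{equation}\label{closed-loop}
\left\{
\begin{array}{l}
u_{tt}+Au+f(u)+F=h,\\
F(t,x)=\beta\big(t,x,u(t,x),u_t(t,x),\nabla u(t,x)\big),\\
U(0)=U_0,
\end{array}
\right.
\end{equation}
where $h\in L^1(0,\infty;L^2)$ is a disturbance. The function
$\beta(t,x,z,s,\xi)$ is measurable, and it is globally Lipschitz in $(z,s,\xi)$,
uniformly in $(t,x)$. The following assumption is in force throughout.

\begin{assumption}[Sector]\label{ass}
There exist $K\geq1$, $a_1>0$ and $\sigma:\Omega\times\R\to\R$, measurable in $x$,
continuous and nondecreasing in $s$, such that $|\sigma(x,s)|\leq a_1|s|$ and,
for all values of the arguments,
\begin{equation}\label{sector}
\beta(t,x,z,s,\xi)\ \text{ lies between }\ \sigma(x,s)\ \text{ and }\
K\sigma(x,s).
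\end{equation}
\end{assumption}

The model case is $\beta=k\,\sat(a(x)s)$, where $a\geq0$ is bounded and the gain
$k$ depends on all the variables and stays between two positive constants.

\begin{theorem}[Well-posedness]\label{th-wp}
For every $U_0\in\cH$, system \eqref{closed-loop} has a unique mild solution
$U\in C([0,\infty);\cH)$. For all $t\geq0$, it satisfies
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega Fu_t=E(0)+\int_0^t\!\!\int_\Omega hu_t .
\end{equation}
\end{theorem}

\begin{theorem}[Global asymptotic stability, linear equation]\label{th-linear}
Let $f=0$. Let $\omega$ have positive measure in setting (D), or be open and
nonempty in setting (M). Assume that $\sigma(x,s)>0$ for all $x\in\omega$ and
$s>0$. Then, for every $U_0\in\cH$ and every $h\in L^1(0,\infty;L^2)$,
\[
\lim_{t\to\infty}\|U(t)\|_\cH=0 .
\]
In particular, if $h=0$, the origin of \eqref{closed-loop} is globally
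asymptotically stable.
\end{theorem}

\begin{theorem}[Global asymptotic stability, nonlinear equation]\label{th-cubic}
Assume (N1) or (N2), and let $h=0$. Assume that, for some $a_0>0$,
\begin{equation}\label{lower}
s\,\sigma(x,s)\geq a_0\min\{s^2,|s|\},\qquad\forall x\in\omega,\ \forall s\in\R .
\end{equation}
Then the origin of \eqref{closed-loop} is globally asymptotically stable. In
particular, this holds for $F=\sat(a(x)u_t)$, where $a\in L^\infty$ is
nonnegative and $\inf_\omega a>0$.
\end{theorem}

As in \cite{Sl-weak}, the damping in Theorem \ref{th-linear} only has to act on
positive velocities.

\section{Well-posedness}\label{sec-wp}

\subsection{Linear system}

Let $W(t)$ be the unitary group on $\cH$ associated with $y_{tt}+Ay=0$. Its
generator has domain $D(A)\times V$, which is compactly embedded in $\cH$. The
\emph{free wave} with data $Y\in\cH$ is the function $y$ defined by
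$(y,y_t)(t)=W(t)Y$. Functions of $\Lambda$ act on $\cH$ componentwise and commute
with $W(t)$, and $W(t)+W(-t)=2\cos(t\Lambda)$.

For $G\in L^1(0,T;L^2)$, the mild solution $Z=(z,z_t)$ of $z_{tt}+Az=G$ is
\begin{equation}\label{duhamel}
Z(t)=W(t)Z(0)+\int_0^tW(t-\tau)(0,G(\tau))\,d\tau .
\end{equation}
It satisfies
\begin{equation}\label{lin-energy}
\|Z(t)\|_\cH^2=\|Z(0)\|_\cH^2+2\int_0^t\!\!\int_\Omega Gz_t .
\end{equation}

\begin{proposition}\label{prop-str}
Assume (N1) or (N2), and let $T>0$. There exists $C>0$ such that every free wave
with $\Lambda^{1/2}Y\in\cH$ satisfies
\begin{equation}\label{str4}
\|y_t\|_{L^4((0,T)\times\Omega)}\leq C\|\Lambda^{1/2}Y\|_\cH ,
\end{equation}
and every function given by \eqref{duhamel} satisfies
\begin{equation}\label{str6}
\|z\|_{L^3(0,T;L^6)}\leq C\big(\|\Lambda^{-1/3}Z(0)\|_\cH
+\|\Lambda^{-1/3}G\|_{L^1(0,T;L^2)}\big).
\end{equation}
\end{proposition}

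\begin{proof}
By Minkowski's inequality, it is enough to prove \eqref{str6} for $G=0$. On a
closed three-dimensional manifold, free waves satisfy the Strichartz estimates
\cite{Kap,MSS}
\[
\|y\|_{L^q(0,T;L^{\tilde q})}\leq C\big(\|\Lambda^{2/q}y(0)\|_{L^2}
+\|\Lambda^{2/q-1}y_t(0)\|_{L^2}\big),\qquad
\frac1q+\frac1{\tilde q}=\frac12,\quad q>2 .
\]
The choice $q=3$ gives \eqref{str6}. The choice $q=4$, applied to $y_t$, gives
\eqref{str4}. In case (N2), both estimates follow from the Sobolev embeddings
$D(\Lambda^{1/2})\subset L^4$ and $D(\Lambda^{2/3})\subset L^6$.
\end{proof}

\subsection{Proof of Theorem \ref{th-wp}}

In cases (N1) and (N2) we have $V\subset L^{2p}$, so that $u\mapsto f(u)$ is
Lipschitz from bounded subsets of $V$ into $L^2$. We record for later use that
\begin{equation}\label{GN}
\|f(u)\|_{L^2}=\|u\|_{L^{2p}}^p\leq C\|u\|_{L^6}^3\|\Lambda u\|_{L^2}^{p-3}.
\end{equation}
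This is obvious if $p=3$, and it is the Gagliardo--Nirenberg inequality in
dimension two.

The map $U\mapsto f(u)+F$ is thus Lipschitz from bounded subsets of $\cH$ into
$L^2$, uniformly in time, and it vanishes at $U=0$. The Banach fixed-point
theorem, applied to \eqref{duhamel} with $G=h-f(u)-F$, gives a unique maximal
solution, which is global if it stays bounded. In cases (N1) and (N2), $u$ is
continuous with values in $L^{2p}$ and of class $C^1$ with values in $L^2$, so
the potential energy has derivative $\int_\Omega f(u)u_t$. Hence \eqref{energy}
follows from \eqref{lin-energy}. By \eqref{sector} we have $Fu_t\geq0$. Therefore
$E'\leq\|h\|_{L^2}\sqrt{2E}$, and
\begin{equation}\label{bound}
\|U(t)\|_\cH\leq\sqrt{2E(t)}\leq R:=\sqrt{2E(0)}+\|h\|_{L^1(0,\infty;L^2)} .
\end{equation}
The solution is global, and Theorem \ref{th-wp} is proven.\hfill$\Box$

\section{Global asymptotic stability}\label{sec-stab}

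\begin{definition}
Let $h=0$. The origin of \eqref{closed-loop} is \emph{globally asymptotically
stable} if $\sup_{t\geq0}\|U(t)\|_\cH\to0$ as $\|U_0\|_\cH\to0$, and if
$\|U(t)\|_\cH\to0$ as $t\to\infty$ for every $U_0\in\cH$.
\end{definition}

The first property follows from \eqref{bound}, so only the convergence has to be
proven. It rests on two propositions. The first one replaces the contraction
property. The second one allows us to regard the nonlinear term as a disturbance.

\begin{proposition}[Compactness]\label{prop-compact}
Let $f=0$. For every $U_0\in\cH$ and every $h\in L^1(0,\infty;L^2)$, the set
$\{U(t):t\geq0\}$ is precompact in $\cH$.
\end{proposition}

\begin{proposition}[Semi-global integral estimate]\label{prop-int}
Under the assumptions of Theorem \ref{th-cubic}, for every $r>0$ there exists
$C(r)>0$ such that every solution with $E(0)\leq r$ satisfies
\[
\int_0^\infty\|u(t)\|_{L^6}^3\,dt\leq C(r)E(0).
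\]
\end{proposition}

\subsection{Technical lemma}

\begin{lemma}[Sector condition]\label{lem-sector}
Let $x\in\Omega$ and $s,s'\in\R$. Let $b$ lie between $\sigma(x,s)$ and
$K\sigma(x,s)$, and let $b'$ lie between $\sigma(x,s')$ and $K\sigma(x,s')$. Then
\begin{itemize}
\item[(i)] $bs\geq s\,\sigma(x,s)\geq0$ and $b^2\leq Ka_1\,bs$;
\item[(ii)] $-(b-b')(s-s')\leq K(bs+b's')$.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $b$ and $\sigma(x,s)$ vanish or have the sign of $s$, and
$|\sigma(x,s)|\leq|b|\leq Ka_1|s|$. This gives (i).

The left-hand side of (ii) equals $bs'+b's-bs-b's'$. If $ss'\leq0$, then
$bs'\leq0$ and $b's\leq0$, and there is nothing to prove. If $ss'>0$, we may
assume by symmetry that $|s|\leq|s'|$. Then $b's\leq b's'$ and, since
$\sigma(x,\cdot)$ is nondecreasing,
\[
bs'\leq K|\sigma(x,s)||s'|\leq K|\sigma(x,s')||s'|\leq Kb's' .
\]
The left-hand side of (ii) is therefore at most $Kb's'$.
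\end{proof}

Item (ii) says that the lack of monotonicity between two instants is bounded by
the power dissipated at these two instants. Together with \eqref{energy} and
\eqref{bound}, item (i) shows that every solution of \eqref{closed-loop}
satisfies
\begin{equation}\label{finite}
\int_0^\infty\!\!\int_\Omega F^2\leq Ka_1\int_0^\infty\!\!\int_\Omega Fu_t<\infty .
\end{equation}

\subsection{Proof of Proposition \ref{prop-compact}}

We first show that $U$ is uniformly continuous on $[0,\infty)$. For $\tau>0$, the
function $z=u(\cdot+\tau)-u$ solves $z_{tt}+Az=G$ with
\[
G=-\big(F(\cdot+\tau)-F\big)+\big(h(\cdot+\tau)-h\big).
\]
At almost every $(t,x)$, we apply Lemma \ref{lem-sector} (ii) with
$s=u_t(t+\tau,x)$ and $s'=u_t(t,x)$. We obtain
\[
-\big(F(t+\tau,x)-F(t,x)\big)z_t(t,x)\leq K\big((Fu_t)(t+\tau,x)+(Fu_t)(t,x)\big).
\]
Moreover $\|z_t\|_{L^2}\leq2R$ by \eqref{bound}. Hence \eqref{lin-energy} gives,
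for all $t\geq S\geq0$,
\begin{equation}\label{almost}
\|U(t+\tau)-U(t)\|_\cH^2\leq\|U(S+\tau)-U(S)\|_\cH^2+\theta(S),
\end{equation}
where
\[
\theta(S)=4K\int_S^\infty\!\!\int_\Omega Fu_t+8R\int_S^\infty\|h(t)\|_{L^2}\,dt .
\]
Since $U$ is uniformly continuous on $[0,S+1]$, it follows that
\[
\limsup_{\tau\to0}\ \sup_{t\geq0}\|U(t+\tau)-U(t)\|_\cH^2\leq\theta(S),
\qquad\forall S\geq0 .
\]
By \eqref{finite}, $\theta(S)\to0$ as $S\to\infty$. Thus $U$ is uniformly
continuous.

For $\varepsilon>0$, let
$J_\varepsilon Y=\varepsilon^{-1}\int_0^\varepsilon W(\tau)Y\,d\tau$. This
operator is bounded from $\cH$ into the domain of the generator of $W$, so it is
compact on $\cH$. By \eqref{duhamel},
\[
\|J_\varepsilon U(t)-U(t)\|_\cH\leq
\sup_{0\leq\tau\leq\varepsilon}\|U(t+\tau)-U(t)\|_\cH
+\sqrt\varepsilon\,\|F\|_{L^2((0,\infty)\times\Omega)}
+\int_t^{t+\varepsilon}\|h\|_{L^2} .
\]
The right-hand side tends to zero with $\varepsilon$, uniformly in $t\geq0$. For
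each $\varepsilon$, the set $\{J_\varepsilon U(t):t\geq0\}$ is precompact by
\eqref{bound}. The trajectory is therefore totally bounded, which proves
Proposition \ref{prop-compact}.\hfill$\Box$

\subsection{Proof of Theorem \ref{th-linear}}

Once compactness is known, the argument is the classical one of
\cite{Daf,Har85}. By Proposition \ref{prop-compact}, it is enough to show that if
$t_n\to\infty$ and $U(t_n)\to Y=(y_0,y_1)$ in $\cH$, then $Y=0$.

Let $y$ be the free wave with data $Y$, and let $S>0$. By \eqref{finite}, the
norm of $h-F$ in $L^1(t_n,t_n+S;L^2)$ tends to zero. So \eqref{duhamel} shows that
$u_t(t_n+\cdot)\to y_t$ in $C([0,S];L^2)$, and almost everywhere along a
subsequence. Fatou's lemma and Lemma \ref{lem-sector} (i) yield
\[
\int_0^S\!\!\int_\Omega y_t\,\sigma(x,y_t)\leq
\lim_{n\to\infty}\int_{t_n}^{t_n+S}\!\!\int_\Omega Fu_t=0 .
\]
As $S$ is arbitrary, $y_t\leq0$ almost everywhere in $(0,\infty)\times\omega$.

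Let $\Pi_\lambda$ be the orthogonal projection onto the eigenspace of $\Lambda$
for the eigenvalue $\lambda>0$. For every measurable set $\omega'\subset\omega$,
\[
\int_{\omega'}y(t)\,dx=\sum_\lambda\Big(\cos(\lambda t)\int_{\omega'}\Pi_\lambda y_0\,dx
+\frac{\sin(\lambda t)}{\lambda}\int_{\omega'}\Pi_\lambda y_1\,dx\Big),
\]
and the series converges uniformly on $\R$. This function is almost periodic, and
it is nonincreasing on $[0,\infty)$. It is therefore constant, and all the
coefficients of the series vanish. Since $\omega'$ is arbitrary, $\Pi_\lambda y_0$
and $\Pi_\lambda y_1$ vanish almost everywhere in $\omega$. They then vanish in
$\Omega$, by analyticity in setting (D) and by Aronszajn's unique continuation
theorem \cite{Aro} in setting (M). Hence $Y=0$, which proves Theorem
\ref{th-linear}.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop-int}}

From now on, we assume (N1) or (N2). We use two known results on the problem
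without saturation.

\begin{theorem}\label{th-known}
Assume (N1) or (N2).
\begin{itemize}
\item[(i)] (\cite{RT,BLR} for (N1), \cite{Lions} for (N2).) There exist
$T_0,C>0$ such that every free wave satisfies
$\|Y\|_\cH\leq C\|y_t\|_{L^2((0,T_0)\times\omega)}$.
\item[(ii)] (\cite{JL} for (N1), \cite{Zua} for (N2).) The energy of every
solution $(v,v_t)\in C([0,\infty);\cH)$ of
$v_{tt}+Av+f(v)+\mathbf 1_\omega v_t=0$ tends to zero as $t\to\infty$.
\end{itemize}
\end{theorem}

Let $\lambda_0>0$ be the smallest eigenvalue of $\Lambda$. We fix
$T=T_0+2/\lambda_0$ and $Q=(0,T)\times\omega$.

Where the control saturates, the dissipation only bounds the $L^1$ norm of the
velocity. The next lemma shows what can be recovered from such an observation.

\begin{lemma}[Observability from $L^1+L^2$]\label{lem-obs}
There exists $C>0$ with the following property. Let $y$ be the free wave with
data $Y\in\cH$, and assume that $y_t=v_1+v_2$ in $Q$. Then
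\[
\|\Lambda^{-1/3}Y\|_\cH\leq
C\Big(\|v_1\|_{L^1(Q)}^{1/3}\|Y\|_\cH^{2/3}+\|v_2\|_{L^2(Q)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\alpha_1=\|v_1\|_{L^1(Q)}$ and $\alpha_2=\|v_2\|_{L^2(Q)}$, which we may
assume finite. If both vanish, then $Y=0$ by Theorem \ref{th-known} (i).
Otherwise we set, for every integer $j\geq0$,
\[
\lambda_j=2^j\lambda_0,\qquad
e_j=\|\mathbf 1_{[\lambda_j,\lambda_{j+1})}(\Lambda)Y\|_\cH,\qquad
c_j=2^j\alpha_1+\alpha_2 .
\]
The number $\mu=\sup_je_j/c_j$ is finite, because $e_j\leq\|Y\|_\cH$ and
$c_j\geq c_0>0$. The main point is to bound $\mu$ independently of $Y$, $v_1$
and $v_2$.

\emph{Step 1: frequency localization by a convolution in time.} Choose a
nonzero, even, nonnegative function $\zeta\in C_c^\infty(-\frac12,\frac12)$, and
set
\[
\rho=-\zeta'',\qquad
\varphi(\nu)=\int_\R\rho(\tau)\cos(\nu\tau)\,d\tau
=\nu^2\int_\R\zeta(\tau)\cos(\nu\tau)\,d\tau .
\]
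Then $\varphi>0$ on $[1,2]$, and $|\varphi(\nu)|\leq C\min\{\nu^2,\nu^{-3}\}$ for
$\nu>0$. Let $y^j$ be the free wave with data $Y^j=\varphi(\Lambda/\lambda_j)Y$.
These two properties of $\varphi$ and the inequality $c_i\leq2^{|i-j|}c_j$ give
\begin{equation}\label{envelope}
e_j\leq C\|Y^j\|_\cH,\qquad
\|\Lambda^{1/2}Y^j\|_\cH\leq C2^{j/2}\sum_{i\geq0}2^{-2|i-j|}e_i
\leq C2^{j/2}\mu c_j .
\end{equation}
Since $\rho$ is even and $W(\tau)+W(-\tau)=2\cos(\tau\Lambda)$, we have
\[
y^j_t(t,x)=\int_\R\lambda_j\rho(\lambda_j\tau)\,y_t(t+\tau,x)\,d\tau .
\]
Only values $|\tau|<1/\lambda_0$ contribute, and the point $x$ is unchanged. In
$Q'=(1/\lambda_0,1/\lambda_0+T_0)\times\omega$ we can thus write
$y^j_t=v_1^j+v_2^j$ with, by Young's inequality,
\[
\|v_1^j\|_{L^1(Q')}\leq C\alpha_1,\qquad\|v_2^j\|_{L^2(Q')}\leq C\alpha_2 .
\]

\emph{Step 2: bound on $\mu$.} Let $B$ be the subset of $Q'$ where
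$|y^j_t|\leq2|v_1^j|$. In $Q'\setminus B$ we have $|y^j_t|\leq2|v_2^j|$.
H\"older's inequality, \eqref{str4} and \eqref{envelope} give
\begin{align*}
\|y^j_t\|_{L^2(Q')}
&\leq\|y^j_t\|_{L^1(B)}^{1/3}\|y^j_t\|_{L^4(B)}^{2/3}+2\|v_2^j\|_{L^2(Q')}\\
&\leq C(2^j\alpha_1)^{1/3}(\mu c_j)^{2/3}+C\alpha_2
\leq C(\mu^{2/3}+1)c_j .
\end{align*}
We apply Theorem \ref{th-known} (i) to $y^j(\cdot+1/\lambda_0)$ and use
\eqref{envelope} again. This yields $e_j\leq C(\mu^{2/3}+1)c_j$ for all $j$, that
is, $\mu\leq C(\mu^{2/3}+1)$. Since $\mu$ is finite, $\mu\leq C$.

\emph{Step 3: summation.} We now know that
$e_j\leq C\min\{\|Y\|_\cH,2^j\alpha_1\}+C\alpha_2$. Therefore
\[
\|\Lambda^{-1/3}Y\|_\cH\leq C\sum_{j\geq0}2^{-j/3}e_j
\leq C\sum_{j\geq0}\min\big\{2^{-j/3}\|Y\|_\cH,\,2^{2j/3}\alpha_1\big\}+C\alpha_2 .
\]
We split the last sum according to whether $2^j\alpha_1\leq\|Y\|_\cH$ or not.
Both parts are geometric sums, bounded by $C\alpha_1^{1/3}\|Y\|_\cH^{2/3}$.
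\end{proof}

We turn to the nonlinear equation. Let $r>0$. Until the end of this subsection,
constants may depend on $r$, and we consider solutions with $h=0$ and
$E(0)\leq r$. Their energy is nonincreasing. For $t_0\geq0$, we set
\[
\chi(t_0)=\|u\|_{L^3(t_0,t_0+T;L^6)},\qquad
D(t_0)=E(t_0)-E(t_0+T)=\int_{t_0}^{t_0+T}\!\!\int_\Omega Fu_t .
\]
By Lemma \ref{lem-sector} (i) and \eqref{lower}, we have almost everywhere
\begin{equation}\label{pointwise}
F^2\leq Ka_1Fu_t\ \text{ for }x\in\Omega,\qquad
a_0\min\{u_t^2,|u_t|\}\leq Fu_t\ \text{ for }x\in\omega .
\end{equation}

\begin{claim}\label{claim1}
There exist $\eta>0$ and $C_1>0$, which depend on $r$ but not on the solution or
on $t_0$, such that $\chi(t_0)\leq\eta$ implies $\chi(t_0)^3\leq C_1D(t_0)$.
\end{claim}

\begin{proof}
We only use the equation and \eqref{pointwise}, so we may translate time and take
$t_0=0$. We write $\chi=\chi(0)$ and $D=D(0)$. By \eqref{GN} and
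\eqref{pointwise}, the source term $G=-f(u)-F$ satisfies
\[
\|G\|_{L^1(0,T;L^2)}\leq C(\chi^3+D^{1/2}).
\]
Let $y$ be the free wave with data $U(0)$. By \eqref{duhamel}, we have
$\|y_t(t)-u_t(t)\|_{L^2}\leq\|G\|_{L^1(0,T;L^2)}$ on $[0,T]$. In $Q$, we write
$y_t=v_1+v_2$ with
\[
v_1=u_t\mathbf 1_{\{|u_t|>1\}},\qquad
v_2=u_t\mathbf 1_{\{|u_t|\leq1\}}+(y_t-u_t).
\]
By \eqref{pointwise}, $\|v_1\|_{L^1(Q)}\leq D/a_0$ and
$\|v_2\|_{L^2(Q)}\leq C(\chi^3+D^{1/2})$. We apply \eqref{str6} to $u$, and then
Lemma \ref{lem-obs} to $y$. Since $\|U(0)\|_\cH^2\leq2r$ and $D\leq r$, there is
$C_2=C_2(r)>0$ such that
\[
\chi\leq C\big(\|\Lambda^{-1/3}U(0)\|_\cH+\|G\|_{L^1(0,T;L^2)}\big)
\leq C_2\big(D^{1/3}+\chi^3\big).
\]
If $\chi\leq\eta:=(2C_2)^{-1/2}$, then $C_2\chi^3\leq\chi/2$, and
$\chi\leq2C_2D^{1/3}$.
\end{proof}

\begin{claim}\label{claim2}
There exists an integer $n\geq1$, which depends on $r$ but not on the solution or
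on $t_0$, such that $E(t_0)-E(t_0+nT)\leq1/n$ implies $\chi(t_0)\leq\eta$.
\end{claim}

\begin{proof}
Suppose that no such integer exists. After translations in time, we find mild
solutions $u^n$ of $u^n_{tt}+Au^n+f(u^n)+F^n=0$ on $[0,\infty)$, with energy at
most $r$, which satisfy \eqref{pointwise} and
\begin{equation}\label{absurd}
\int_0^{nT}\!\!\int_\Omega F^nu^n_t\leq\frac1n,\qquad
\|u^n\|_{L^3(0,T;L^6)}>\eta .
\end{equation}
By \eqref{pointwise}, for every $S>0$,
\begin{equation}\label{vanish}
F^n\to0\ \text{ in }L^2((0,S)\times\Omega),\qquad
u^n_t\to0\ \text{ in }L^1((0,S)\times\omega).
\end{equation}
The sequence $U^n=(u^n,u^n_t)$ is bounded in $L^\infty(0,\infty;\cH)$. By the
Arzel\`a--Ascoli theorem, we may extract a subsequence such that
$U^n(0)\rightharpoonup Y$ weakly in $\cH$ and $u^n\to v$ in $C([0,S];L^2)$ for
every $S$. As $u^n(t)$ is bounded in $L^{2p}$, we also have $u^n(t)\to v(t)$ in
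$L^p$. So $f(u^n(t))$ converges to $f(v(t))$ in $L^1$ and, being bounded in
$L^2$, weakly in $L^2$. Passing to the weak limit in \eqref{duhamel}, we get
\[
U^n(t)\rightharpoonup W(t)Y-\int_0^tW(t-\tau)\big(0,f(v(\tau))\big)\,d\tau,
\qquad\forall t\geq0 .
\]
Hence $(v,v_t)\in C([0,\infty);\cH)$ is the mild solution of
$v_{tt}+Av+f(v)=0$ with data $Y$. Its energy is constant, by Theorem \ref{th-wp}
with $\beta=0$. Moreover $u^n_t(t)\rightharpoonup v_t(t)$ for all $t$, so
\eqref{vanish} gives $v_t=0$ in $(0,\infty)\times\omega$. Thus $v$ also solves the
damped equation of Theorem \ref{th-known} (ii), and its energy tends to zero. We
conclude that $v=0$ and $Y=0$.

Since $\Lambda^{-1/3}$ is compact, $\Lambda^{-1/3}U^n(0)\to0$ in $\cH$, and
$\Lambda^{-1/3}f(u^n(t))\to0$ in $L^2$ for every $t$. By dominated convergence
and \eqref{vanish}, the right-hand side of \eqref{str6} tends to zero for
$z=u^n$. This contradicts \eqref{absurd}.
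\end{proof}

Let $n$ be given by Claim \ref{claim2}. For every integer $k\geq0$, set
$\delta_k=E(kT)-E((k+n)T)$. If $\delta_k\leq1/n$, the two claims give
$\chi(kT)^3\leq C_1D(kT)\leq C_1\delta_k$. If $\delta_k>1/n$, the embedding
$V\subset L^6$ gives $\chi(kT)^3\leq C\leq Cn\delta_k$. Therefore
\[
\int_0^\infty\|u(t)\|_{L^6}^3\,dt=\sum_{k\geq0}\chi(kT)^3
\leq(C_1+Cn)\sum_{k\geq0}\delta_k\leq(C_1+Cn)\,nE(0).
\]
This proves Proposition \ref{prop-int}.\hfill$\Box$

\begin{remark}
The exponents leave no room. The norm of $u^3$ in $L^1(0,T;L^2)$ is $\chi^3$, and
the cube exactly compensates for the power $1/3$ in Lemma \ref{lem-obs}. With a
smaller power, Claim \ref{claim1} would bound $\chi^3$ by $D^\gamma$ with
$\gamma<1$, and these bounds could not be summed.
\end{remark}

\subsection{Proof of Theorem \ref{th-cubic}}

Let $U_0\in\cH$ and let $u$ be the corresponding solution. By Proposition
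\ref{prop-int}, \eqref{GN} and \eqref{bound}, the function $\tilde h=-f(u)$
belongs to $L^1(0,\infty;L^2)$. Now $u$ is also the solution of
\eqref{closed-loop} with the same feedback law, with no nonlinear term, and with
the disturbance $\tilde h$. The set $\omega$ is open and nonempty, and
\eqref{lower} gives $\sigma>0$ on $\omega\times(0,\infty)$. Theorem
\ref{th-linear} applies and yields $\|U(t)\|_\cH\to0$.

For $F=\sat(a(x)u_t)$, we take $\sigma(x,s)=\sat(a(x)s)$ and $K=1$. Condition
\eqref{lower} holds because $s\,\sat(as)=\min\{as^2,|s|\}$ for $a\geq0$. This
completes the proof of Theorem \ref{th-cubic}.\hfill$\Box$

\begin{remark}
The Lipschitz continuity of $\beta$ serves only to construct the solutions. The
proofs of this section apply to every mild solution whose control $F$ is
measurable and lies between $\sigma(x,u_t)$ and $K\sigma(x,u_t)$.
\end{remark}

\section{Examples}\label{sec-ex}

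\textbf{Saturation with an uncertain gain.} Let $a\in L^\infty$ be nonnegative.
Let $k$ be measurable, uniformly Lipschitz in its last three arguments, and such
that $0<k_1\leq k\leq k_2$. The law
\[
F=k(t,x,u,u_t,\nabla u)\,\sat(a(x)u_t)
\]
satisfies Assumption \ref{ass} with $\sigma(x,s)=k_1\sat(a(x)s)$ and
$K=k_2/k_1$. In setting (D), Theorem \ref{th-linear} applies as soon as $a$ is
not zero almost everywhere. Theorem \ref{th-cubic} applies if $\inf_\omega a>0$.
The amplitude bound $k_2$ may be arbitrarily small, and the ratio $K$ arbitrarily
large. The choice $k=k_1+(k_2-k_1)e^{-u_t^2}$ gives a friction law of Stribeck
type.

\medskip
\textbf{Scalar nonmonotone laws.} Let $F=a(x)g(u_t)$, with $a$ as above, $g$
Lipschitz and $sg(s)\geq0$. Assumption \ref{ass} holds provided that
\begin{equation}\label{quasi}
|g(s)|\leq K|g(s')|\quad\text{whenever $s$ lies between $0$ and $s'$.}
\end{equation}
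Indeed, we can take $\sigma(x,s)=a(x)g^*(s)/K$, where $g^*(s)=\max_{[0,s]}g$ for
$s\geq0$ and $g^*(s)=\min_{[s,0]}g$ for $s\leq0$. If $sg(s)>0$ for $s\neq0$, then
\eqref{quasi} restricts $g$ only near zero and near infinity. It holds, for
instance, if $g'(0)>0$ and if $|g(s)|/|s|^\gamma$ stays between two positive
constants for large $|s|$, for some $\gamma\in[0,1]$. If moreover
$\inf_\omega a>0$, such a law also satisfies \eqref{lower}.

\medskip
\textbf{Absence of a uniform rate.} For the Korteweg--de Vries equation, the
convergence obtained in \cite{MCPA} is exponential and uniform on bounded sets.
Theorem \ref{th-cubic} cannot be improved in this way, for a reason already known
for linear plants (see \cite{JSV}). Take $\omega=\Omega=(\R/\mathbb Z)^3$,
$f(u)=u^3$, $F=\sat(u_t)$ and, for $M>1$,
\[
u(0,x)=0,\qquad u_t(0,x)=M\,\mathbf 1_{(0,M^{-2})}(x_1).
\]
Then $E(0)=1/2$. By uniqueness, $u$ depends only on $(t,x_1)$, so it is bounded
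independently of $M$ by the one-dimensional Sobolev embedding. Hence
\[
\big|(\partial_t\mp\partial_{x_1})(u_t\pm u_{x_1})\big|
=|u+u^3+\sat(u_t)|\leq C_3,
\]
where $C_3$ does not depend on $M$. Each of the functions $u_t\pm u_{x_1}$ is thus
at least $M-C_3t$ on a set of measure $M^{-2}$. It follows that
$E(t)\geq\frac12(1-C_3t/M)^2$ for $t\leq M/C_3$. For every fixed $t$, the ratio
$E(t)/E(0)$ tends to $1$ as $M\to\infty$.

\section{Conclusion}\label{sec-conc}

A sector condition can replace monotonicity in the stabilization of wave
equations. Applied at two different times, it makes the trajectories of the
linear equation precompact, in every dimension and for every control region.
Combined with Strichartz estimates, it shows that the energy dissipated by a
saturated control bounds the time integral of the cubic term. Together, these two
facts give the global asymptotic stability of the saturated cubic equation.

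The following questions are not answered here.

1. Does Theorem \ref{th-cubic} hold in a smooth bounded domain of $\R^3$? Our
proof needs \eqref{str4} and \eqref{str6} without any loss of derivatives.

2. Does it hold in dimension three for the powers $3<p\leq5$?

3. Under a nonmonotone feedback, at which rate does the energy of a solution with
smooth initial data decay?

4. Lemma \ref{lem-sector} is a pointwise statement, so it also makes sense for
boundary feedbacks. For which nonmonotone boundary laws is the closed loop well
posed and stable in dimension at least two?

\end{document}
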